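\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, amsfonts}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb R}
\newcommand{\MK}{\mathbb R^{3,1}}
\newcommand{\mS}{\mathbb S}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\fH}{\mathfrak H}
\newcommand{\M}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\Lb}{\underline L}
\newcommand{\chib}{\underline\chi}
\newcommand{\II}{\mathrm{II}}
\newcommand{\hg}{\hat\gamma}
\newcommand{\mwy}{\mathfrak m_{_{WY}}}
\newcommand{\mly}{\mathfrak m_{_{LY}}}
\newcommand{\Ewy}{E_{_{WY}}}
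\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Wang-Yau mass in Minkowski spacetime]{On the Wang-Yau quasi-local mass of surfaces in Minkowski spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Wang-Yau quasi-local mass of a surface in Minkowski spacetime can be positive, and can be almost as large as the induced metric allows. In particular, there are cross sections of a light cone, with positive Gaussian curvature and spacelike mean curvature vector, which converge to the unit round sphere in $C^{1,a}$ for all $a<1$ and whose Wang-Yau mass tends to $1$. We also show that two natural remedies fail. An untrapped reference surface with a non-convex shadow assigns negative energy to some vacuum data. Moreover, if the reference term is replaced by any functional of the induced metric and the observer that keeps the energy nonnegative in vacuum, then our surfaces have positive energy for every observer.
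\end{abstract}

\maketitle

\section{Introduction}

The quasi-local mass of Wang and Yau \cite{WY1, WY2} compares a surface with its isometric images in the Minkowski spacetime $\MK$. We begin by recalling it. Let $\Sigma$ be a spacelike $2$-sphere that bounds a compact spacelike hypersurface in a spacetime with connection $D$. Let $\gamma$ be its metric and $K$ its Gaussian curvature. For an orthonormal normal frame $\{e_3,e_4\}$, with $e_3$ outward and $e_4$ future directed, put
$$
h=\dv_\Sigma e_3,\qquad p=\dv_\Sigma e_4,\qquad \alpha=\la De_3,e_4\ra .
$$
We assume that $\Sigma$ is {\em untrapped}, that is, $h>|p|$. Its mean curvature vector $\vec H$ is then spacelike. For a vector field $\beta$ on $\Sigma$, define
\be\label{eq-def-H}
\fH(\Sigma,\beta)=\min_{\{e_3,e_4\}}\int_\Sigma\left[\sqrt{1+|\beta|^2}\,h-\alpha(\beta)\right]dv_\gamma .
\ee
Up to the factor $-\frac1{8\pi}$, this is the surface Hamiltonian \cite{BY, Ki, WY1} of the unit observer $\sqrt{1+|\beta|^2}\,e_4-\beta$.

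A {\em reference} is a pair $(X,T_0)$, where $X:(\Sigma,\gamma)\to\MK$ is an isometric embedding and $T_0$ is a constant future timelike unit vector. Its time function is $\tau=-\la X,T_0\ra$. Its {\em shadow} is the immersion $X-\tau T_0$ of $\Sigma$ in $T_0^\perp=\R^3$. We denote the metric, the Gaussian curvature and the mean curvature of the shadow by $\hg=\gamma+d\tau\otimes d\tau$, $\hat K$ and $\hat H$. The Wang-Yau energy and mass are
\be\label{eq-def-E}
\begin{split}
\Ewy(\Sigma,X,T_0)&=\frac1{8\pi}\left[\int_\Sigma\hat H\,dv_{\hg}-\fH(\Sigma,\nabla\tau)\right],\\
\mwy(\Sigma)&=\inf\Ewy(\Sigma,X,T_0).
\end{split}
\ee
The infimum is over admissible references. Admissibility consists of the condition $\hat K>0$ and two conditions involving Jang's equation \cite[Definition 5.1]{WY2}. Under the dominant energy condition, admissible references have nonnegative energy \cite[Theorem A]{WY2}.

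If $K>0$, let $\M(\gamma)$ be the total mean curvature of the isometric embedding of $(\Sigma,\gamma)$ in $\R^3$. In this case $\tau=0$ is admissible \cite[Remark 1.1]{WY2}, and its energy is the Kijowski-Liu-Yau mass \cite{Ki, LY}. Thus
\be\label{eq-upper}
\mwy(\Sigma)\le\mly(\Sigma)=\frac1{8\pi}\left[\M(\gamma)-\int_\Sigma|\vec H|\,dv_\gamma\right]<\frac{\M(\gamma)}{8\pi}.
\ee

A basic requirement on a quasi-local mass is that it vanish in $\MK$ (see \cite{CW, Sz}). \'O Murchadha, Szabados and Tod \cite{OST} showed that $\mly$ fails this test on cross sections of the light cone,
$$
\Sigma[u]=\{e^{u(x)}(1,x)\ |\ x\in\mS^2\}\subset\MK
$$
(see also \cite{MST}). The Wang-Yau mass was designed to remove this defect, and it is commonly stated to vanish on surfaces in $\MK$; see the abstract of \cite{WY2}, \cite[Section 4]{CW} and \cite[Section 1]{MT}. The reason is that such a surface can serve as its own reference. This argument needs one of the shadows of the surface to be convex, since otherwise the reference is not admissible. One is led to ask whether $\mwy$ vanishes without this hypothesis.

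The minimization problem in \eqref{eq-def-E} was studied through the second variation at $\tau=0$ by Miao, Tam and Xie \cite{MTX} and by Miao and Tam \cite{MT}, and at more general critical points by Chen, Wang and Yau \cite{CWY}. Recently Chow \cite{Chow} found surfaces of zero Wang-Yau mass in non-flat pp-waves, so zero mass does not imply flatness. Our main result is that flatness does not imply zero mass, even for the surfaces of \cite{OST}. In fact the upper bound in \eqref{eq-upper} is approached in $\MK$. We write $\sigma_0$ for the standard metric on $\mS^2$.

\begin{thm}\label{thm-main}
Let $\gamma_*=e^{2u_*}\sigma_0$ be any smooth metric of positive Gaussian curvature on $\mS^2$. There are smooth functions $u_j$, converging to $u_*$ in $C^{1,a}$ for every $a<1$, with the following properties. Each $\Sigma_j=\Sigma[u_j]$ has positive Gaussian curvature, is untrapped and bounds a spacelike ball in $\MK$, and
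$$
\lim_{j\to\infty}\mwy(\Sigma_j)=\frac{\M(\gamma_*)}{8\pi}.
$$
The same holds if the infimum in \eqref{eq-def-E} is taken over all references with $\hat K>0$.
\end{thm}

For $u_*=0$, the surfaces converge to the unit round sphere, which has mass $0$, while their masses tend to $1$. This is the Brown-York mass of a Schwarzschild horizon of the same area. We note three further consequences.
\begin{enumerate}
\item[(i)] $\mwy(\Sigma_j)/\mly(\Sigma_j)\to1$, by \eqref{eq-upper}.
\item[(ii)] $\mwy$ is unbounded on spheres of area $4\pi$ in $\MK$. To see this, let $\gamma_*$ be the metric of a long thin ellipsoid.
\item[(iii)] For a fixed large $j$, the dilates $r\Sigma_j$ foliate the light cone, and their mass tends to infinity with $r$, although the Bondi mass is zero.
\end{enumerate}

It is natural to try to restore the vanishing property by allowing non-convex shadows. This destroys positivity. By a {\em vacuum sphere} we mean the untrapped boundary of a smooth vacuum initial data set on a closed ball.

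\begin{thm}\label{thm-nonconvex}
Let $X:\Sigma\to\MK$ be an untrapped sphere which bounds a spacelike ball. Suppose its shadow along $T_0$ has negative Gaussian curvature at some point. Then there is a vacuum sphere $\Sigma'$, with the same induced metric, such that $\Ewy(\Sigma',X,T_0)<0$.
\end{thm}

One may go further and give up isometric embeddings. In the Hamilton-Jacobi method of Brown and York \cite{BY}, the reference term can be any functional of the boundary metric. This leads to energies
\be\label{eq-HJ}
E_{\mathcal R}(\Sigma,\beta)=\frac1{8\pi}\left[\mathcal R(\gamma,\beta)-\fH(\Sigma,\beta)\right],
\ee
where $\mathcal R$ is arbitrary and $\beta$ need not be a gradient.

\begin{thm}\label{thm-nogo}
Let $\Sigma=\Sigma_j$ be a surface constructed in Theorem \ref{thm-main}, with $j$ large. For every smooth vector field $\beta$ on $\Sigma$, there is a vacuum sphere $\Sigma'$, with the same induced metric, such that
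$$
\fH(\Sigma',\beta)>\fH(\Sigma,\beta).
$$
Consequently, if $E_{\mathcal R}$ is nonnegative on vacuum spheres, then $E_{\mathcal R}(\Sigma,\beta)>0$ for every $\beta$ for which it is defined.
\end{thm}

Hence no choice of $\mathcal R$, together with a rule for selecting $\beta$, gives a mass that is nonnegative in vacuum and vanishes on all untrapped spheres of positive Gaussian curvature in $\MK$. Theorem \ref{thm-nogo} concerns each observer separately. Unlike Theorem \ref{thm-main}, it does not exclude an infimum that is zero and is not attained.

The idea behind Theorem \ref{thm-main} is that the condition $\hat K\ge0$ bounds the $L^1$ norm of $\nabla^2\tau$ in terms of that of $\Delta\tau$. No such bound holds for general functions (cf.\ \cite{Or}), because $\Delta\tau$ can concentrate at points. We build surfaces on which $\Delta\tau$ would have to concentrate in this way in order to lower the energy. Theorem \ref{thm-nonconvex} is proved by a second variation. In contrast with \cite{MT, MTX}, we fix the reference and vary the physical surface, using a thin layer of shear on a null hypersurface in the spirit of Christodoulou's short pulses \cite{Ch}.

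Section \ref{sec-prelim} fixes the notation and records some basic facts. Section \ref{sec-sufficient} gives a condition under which $\fH$ is small for all references with convex shadow. In Section \ref{sec-cone} we verify this condition on the light cone and prove Theorem \ref{thm-main}. The vacuum deformations are constructed in Section \ref{sec-vacuum}. They are used in Sections \ref{sec-nonconvex} and \ref{sec-nogo} to prove Theorems \ref{thm-nonconvex} and \ref{thm-nogo}. The Appendix contains elementary estimates for the transport equations.

\section{Preliminaries}\label{sec-prelim}

All surfaces, functions and tensors below are smooth. The symbols $\nabla$, $\Delta$, $\dv$ and $\tr$ refer to the induced metric unless they carry a hat or a subscript, and $k^\circ$ is the traceless part of a symmetric tensor $k$. Given a normal frame, set
$$
L=e_4+e_3,\quad \Lb=e_4-e_3,\quad \chi=\la DL,\cdot\ra,\quad\chib=\la D\Lb,\cdot\ra,
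$$
$$
\theta_+=\tr\chi=h+p,\qquad\theta_-=-\tr\chib=h-p .
$$
Then $\la L,\Lb\ra=-2$ and $\alpha=\frac12\la DL,\Lb\ra$. Any other frame is a boost $(e^wL,e^{-w}\Lb)$, and has data $e^{\pm w}\theta_\pm$ and $\alpha-dw$. With $N=\sqrt{1+|\beta|^2}$, we therefore have
\be\label{eq-H}
\fH(\Sigma,\beta)=\min_w\int_\Sigma\left[\frac N2\left(e^w\theta_++e^{-w}\theta_-\right)-w\dv\beta-\alpha(\beta)\right]dv_\gamma .
\ee
As $\theta_\pm>0$, the integrand is strictly convex and proper in $w$. So the minimizing frame is unique and depends smoothly on the data. It is characterized by $Np=\dv\beta$, which says that $T=Ne_4-\beta$ satisfies $\dv_\Sigma T=0$. We call $T$ the {\em observer} of $\beta$.

Suppose $X:\Sigma\to\MK$ is untrapped and $\tau=-\la X,T_0\ra$. The observer of $\nabla\tau$ is then $T_0$. In the minimizing frame, $e_3$ is a unit normal of the shadow, and we use it to orient the shadow. The second fundamental form of the shadow is $\II=\la De_3,\cdot\ra$. Since $\tr\II=h>0$, this normal is the outward one if the shadow is convex. By \cite[Proposition 3.1]{WY2},
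\be\label{eq-own}
\fH(X(\Sigma),\nabla\tau)=\int_\Sigma\hat H\,dv_{\hg}.
\ee
For any function $\tau$, with $N^2=1+|\nabla\tau|^2$, the curvature of $\hg=\gamma+d\tau\otimes d\tau$ is given by (see \cite[Section 3.1]{WY2})
\be\label{eq-Khat}
N^4\hat K=N^2K+\det\nabla^2\tau .
\ee

We need the first variation of total mean curvature in a slightly extended form. Let $\vartheta$ be an $\R^3$-valued $1$-form of rank two on $\Sigma$. Let $n$ be a unit normal of its image, let $\hg=\la\vartheta,\vartheta\ra$, and put
$$
\mathcal I(\vartheta)=\int_\Sigma\tr_{\hg}\la dn,\vartheta\ra\,dv_{\hg}.
$$
If $\vartheta$ is the differential of an immersion, this is its total mean curvature. In that case we write $P=\hat H\hg-\II$, with indices raised by $\hg$. The tensor $P$ is divergence free and has the same eigenvalues as $\II$.

\begin{lemma}\label{lem-I}
If $\vartheta_t$ is a smooth family and $\vartheta_0$ is the differential of an immersion, then at $t=0$
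$$
\frac d{dt}\mathcal I(\vartheta_t)=\frac12\int_\Sigma P\cdot\p_t\hg\ dv_{\hg}.
$$
\end{lemma}

\begin{proof}
With the orientation given by $n$, we have $\mathcal I=\int_\Sigma\e_{ijk}n^i\,dn^j\wedge\vartheta^k$. The vectors $\dot n$, $dn$ and $\vartheta$ are all orthogonal to $n$, so the term containing $\dot n^i$ vanishes. The term containing $d\dot n^j$ vanishes for the same reason after an integration by parts, since $d\vartheta_0=0$. Write the tangential part of $\dot\vartheta$ as $\vartheta\circ A$. The remaining integrand is $P\cdot A\,dv_{\hg}$, and $\p_t\hg$ is twice the symmetric part of $A$.
\end{proof}

\begin{lemma}\label{lem-M}
Suppose $\gamma$ has positive Gaussian curvature.
\begin{enumerate}
\item[(i)] If $\hat K>0$, then $\M(\hg)\ge\M(\gamma)$.
\item[(ii)] If $e^{2f}\gamma$ has positive Gaussian curvature, then
$$|\log\M(e^{2f}\gamma)-\log\M(\gamma)|\le\max|f|.$$
\item[(iii)] A shadow with $\hat K\ge0$ is convex, and $\int_\Sigma\hat H\,dv_{\hg}\ge\sqrt{16\pi|\Sigma|_\gamma}$.
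\end{enumerate}
\end{lemma}

\begin{proof}
Along a smooth path $\gamma_t$ of positively curved metrics, the isometric embedding at time $t+t'$ can be chosen within $O(t')$ in $C^2$ of the one at time $t$ \cite[p.~353]{Ni}. Lemma \ref{lem-I} then gives the known formula $\frac d{dt}\M(\gamma_t)=\frac12\int_\Sigma P\cdot\p_t\gamma_t\,dv_{\gamma_t}$, in which $P$ is positive definite.

For (i), take $\gamma_t=\gamma+t\,d\tau\otimes d\tau$. By \eqref{eq-Khat}, its curvature has the sign of $(1+t|\nabla\tau|^2)K+t\det\nabla^2\tau$. This is affine in $t$ and positive at $t=0,1$. For (ii), take $\gamma_t=e^{2tf}\gamma$, whose curvature has the sign of $K-t\Delta f>0$. Then $|\frac d{dt}\M|\le\M\max|f|$. In (iii), convexity is a theorem of Chern and Lashof \cite{CL}. The estimate follows from Minkowski's inequality and $\hg\ge\gamma$.
\end{proof}

For a surface in $\MK$, the Gauss and Codazzi equations read
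\be\label{eq-GC}
K=\tfrac14\theta_+\theta_-+\tfrac12\la\chi^\circ,\chib^\circ\ra,\qquad
\dv\chi-d\theta_++\chi(\alpha,\cdot)-\theta_+\alpha=0 .
\ee

\begin{lemma}\label{lem-cone}
The surface $\Sigma[u]$ has metric $\gamma=e^{2u}\sigma_0$ and bounds a spacelike ball. In the frame in which $L$ is the position vector $X$,
$$
\chi=\gamma,\qquad\alpha=0,\qquad\theta_+=2,\qquad\theta_-=2K .
$$
In particular, $\Sigma[u]$ is untrapped if $K>0$.
\end{lemma}

\begin{proof}
The formulas follow from $DL=dX$ and \eqref{eq-GC}. Let $U\subset\R^3$ be the closed star-shaped region bounded by $\{e^{u(x)}x\}$. Choose $\varphi$ on $U$ which is positive in the interior, zero on $\p U$, and satisfies $y\cdot\nabla\varphi(y)<\varphi(y)$ on $U$. The graph $t=\sqrt{|y|^2+\e\varphi(y)}$ has boundary $\Sigma[u]$. It is spacelike if $y\cdot\nabla\varphi+\frac\e4|\nabla\varphi|^2<\varphi$, which holds for small $\e>0$.
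\end{proof}

\section{A sufficient condition for large mass}\label{sec-sufficient}

The following estimate holds in any spacetime. It assumes no bound on the time function.

\begin{prop}\label{prop-small}
Given $M>0$, there are constants $\delta_0, C_0>0$ with the following property. Let $\Sigma$ be an untrapped sphere and let $0<\delta\le\delta_0$. Suppose that, in some normal frame and for all functions $f$ and all $\varphi>0$,
\begin{enumerate}
\item[(a)] $|\Sigma|\le M$, \ $K\le h^2+M$, \ and \ $\int_\Sigma|\nabla f|\,dv_\gamma\le M\int_\Sigma|\Delta f|\,dv_\gamma$;
\smallskip
\item[(b)] $\int_\Sigma h\varphi\,dv_\gamma\le\delta\int_\Sigma(\varphi+|\nabla\varphi|)\,dv_\gamma$;
\smallskip
\item[(c)] $\left|\int_\Sigma\alpha(\nabla f)\,dv_\gamma\right|\le\delta\int_\Sigma(|\nabla f|+|\nabla^2f|)\,dv_\gamma$.
\end{enumerate}
Then $\fH(\Sigma,\nabla\tau)\le C_0\delta$ for every $\tau$ with $\hat K\ge0$.
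\end{prop}

\begin{proof}
Let $N=\sqrt{1+|\nabla\tau|^2}$ and put
$$
I=\int_\Sigma(N+|\nabla^2\tau|)\,dv_\gamma,\qquad J=\int_\Sigma|\Delta\tau|\,dv_\gamma .
$$
Since $|\nabla N|\le|\nabla^2\tau|$, the hypotheses give
\be\label{eq-three}
\begin{split}
&\int_\Sigma N\,dv_\gamma\le M(1+J),\qquad\int_\Sigma Nh\,dv_\gamma\le\delta I,\\
&\left|\int_\Sigma\alpha(\nabla\tau)\,dv_\gamma\right|\le\delta I .
\end{split}
\ee
By \eqref{eq-Khat} and $\hat K\ge0$,
$$
|\nabla^2\tau|^2=(\Delta\tau)^2-2\det\nabla^2\tau\le(\Delta\tau)^2+2N^2K .
$$
Hence $|\nabla^2\tau|\le|\Delta\tau|+\sqrt2\,N(h+\sqrt M)$. Integrating and using \eqref{eq-three}, we find
$$
I\le J+\sqrt2\,\delta I+(1+\sqrt{2M})M(1+J).
$$
For $\delta\le\frac14$ this gives $I\le C_1(1+J)$, with $C_1$ depending only on $M$.

If $|w|\le1$, then $\frac12(e^w\theta_++e^{-w}\theta_-)\le3h$. So \eqref{eq-H} and \eqref{eq-three} imply
$$
\fH(\Sigma,\nabla\tau)\le4\delta I-\int_\Sigma w\Delta\tau\,dv_\gamma .
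$$
The supremum of the last integral over smooth $w$ with $|w|\le1$ is $J$. Therefore
$$
\fH(\Sigma,\nabla\tau)\le4\delta I-J\le4C_1\delta+(4C_1\delta-1)J .
$$
We take $C_0=4C_1$ and $\delta_0=\min\{\frac14,C_0^{-1}\}$.
\end{proof}

\section{Cross sections of the light cone}\label{sec-cone}

In this section, a subscript $0$ refers to $\sigma_0$, and $B_r(x)$ is a geodesic ball of $\sigma_0$. The letter $C$ denotes constants depending only on $u_*$, and $C_\delta$ denotes constants depending also on $\delta$.

\begin{thm}\label{thm-cone}
Suppose $e^{2u_*}\sigma_0$ has positive Gaussian curvature. For every small $\delta>0$ and every $a\in(0,1)$, there is a function $u$ with $\|u-u_*\|_{C^{1,a}}\le\delta$ such that $\Sigma[u]$ has $K>0$ and
$$
\fH(\Sigma[u],\nabla\tau)\le C\delta\quad\text{for every $\tau$ with }\hat K\ge0 .
$$
\end{thm}

\begin{proof}
Put $\rho=\delta^{1/\delta}\le\delta$. The construction uses a scale $\e>0$, which will be chosen small depending on $\delta$ and $a$.

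\smallskip
{\em Step 1. The surface.} Let $\{x_i\}$ be a maximal $2\e$-separated subset of $\mS^2$, and let $V_i$ be its Voronoi cells. Then $B_\e(x_i)\subset V_i\subset\overline{B_{2\e}(x_i)}$, and the balls $B_{2\e}(x_i)$ have uniformly bounded overlap. The function $\kappa_*=1-\Delta_0u_*$ is positive by assumption. Choose functions $\kappa_i$, supported in $B_{\rho^2\e}(x_i)$, with
$$
0\le\kappa_i\le C\rho^{-4},\qquad\int_{\mS^2}\kappa_i\,dv_0=\int_{V_i}\kappa_*\,dv_0 ,
$$
and set
$$
\kappa=\delta^2\kappa_*+(1-\delta^2)\sum_i\kappa_i>0 .
$$
The difference $\kappa-\kappa_*$ has integral zero on each $V_i$. So we can solve
$$
1-\Delta_0u=\kappa,\qquad\int_{\mS^2}(u-u_*)\,dv_0=0 .
$$
The curvature of $\Sigma[u]$ is $K=e^{-2u}\kappa>0$.

As $\e\to0$ with $\delta$ fixed, $\kappa-\kappa_*$ is bounded by $C_\delta$ and tends to zero weakly. By the $L^q$ estimates, $u\to u_*$ weakly in $W^{2,q}$ for all $q<\infty$, hence strongly in $C^{1,a}$. From now on we assume $\|u-u_*\|_{C^{1,a}}\le\delta$.

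\smallskip
{\em Step 2. The frame.} Fix a smooth function $\Theta:\R\to[-1,1]$ with $\Theta=-1$ on $(-\infty,1]$, $\Theta=1$ on $[2,\infty)$, and $|\Theta'|\le3$. On $B_\e(x_i)$, with $r$ the distance to $x_i$, define
$$
w=|\log\delta|\ \Theta\left(\frac{\log(r/\e)}{\log\rho}\right),
$$
and let $w=\log\delta$ elsewhere. Then $w$ is smooth and $\delta\le e^w\le\delta^{-1}$. We have $e^w=\delta^{-1}$ on each $B_{\rho^2\e}(x_i)$, and $e^w=\delta$ outside the balls $B_{\rho\e}(x_i)$. By the choice of $\rho$,
\be\label{eq-slow}
|r\,\p_rw|\le3\delta .
\ee
We boost the frame of Lemma \ref{lem-cone} by $w$. In the new frame
$$
h=e^w+Ke^{-w},\qquad\alpha=-dw .
$$
It remains to check the hypotheses of Proposition \ref{prop-small}, with $M=C$ and with $C\delta$ in place of $\delta$.

\smallskip
{\em Step 3. Condition} (a). Clearly $|\Sigma|\le C$ and $4K\le h^2$. The gradient of the Green function of $\sigma_0$ is integrable, so $\int|\nabla_0f|\,dv_0\le C\int|\Delta_0f|\,dv_0$. Since $|u|\le C$ and $\Delta f\,dv_\gamma=\Delta_0f\,dv_0$, condition (a) follows.

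\smallskip
{\em Step 4. Condition} (b). Write $h\,dv_\gamma=\tilde h\,dv_0$, so that $\tilde h=e^{2u+w}+\kappa e^{-w}\le C_\delta$. We have
$$
\int_{V_i}e^w\,dv_0\le(\delta+C\delta^{-1}\rho^2)|V_i|,\qquad\kappa e^{-w}\le\delta\kappa_*+\delta\sum_i\kappa_i .
$$
Hence $\int_{V_i}\tilde h\,dv_0\le C\delta|V_i|$. Let $\varphi>0$, and let $\bar\varphi_i$ be its mean on $B_i=B_{2\e}(x_i)$. By the Poincar\'e inequality,
\begin{align*}
\int_{V_i}\tilde h\varphi\,dv_0&\le C\delta|V_i|\bar\varphi_i+C_\delta\int_{B_i}|\varphi-\bar\varphi_i|\,dv_0\\
&\le C\delta\int_{B_i}\varphi\,dv_0+C_\delta\,\e\int_{B_i}|\nabla_0\varphi|\,dv_0 .
\end{align*}
We sum over $i$ and take $\e$ so small that $C_\delta\,\e\le\delta$. This gives (b).

\smallskip
{\em Step 5. Condition} (c). Let $e$ be the $\sigma_0$-unit tangent of the circle $\p B_r(x_i)$. Then $\nabla_0^2f(e,e)=e(ef)+\cot r\,\p_rf$, and so
$$
\int_{\p B_r(x_i)}\p_rf=\tan r\int_{\p B_r(x_i)}\nabla_0^2f(e,e).
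$$
Multiply by $\p_rw$, which is constant on the circle, then integrate in $r$ and sum over $i$. By \eqref{eq-slow} and the conformal invariance of the Dirichlet integral,
$$
\left|\int_\Sigma\alpha(\nabla f)\,dv_\gamma\right|=\left|\int_{\mS^2}\la\nabla_0w,\nabla_0f\ra\,dv_0\right|\le6\delta\int_{\mS^2}|\nabla_0^2f|\,dv_0 .
$$
As $\|u\|_{C^1}\le C$, we have $|\nabla_0^2f|\le C(|\nabla^2f|+|\nabla f|)$. This gives (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
For large $j$, let $u_j$ be given by Theorem \ref{thm-cone} with $\delta=1/j$ and $a=1-1/j$, and let $\gamma_j=e^{2u_j}\sigma_0$. By Lemma \ref{lem-cone}, $\Sigma_j$ is untrapped and bounds a spacelike ball. By Lemma \ref{lem-M}(i), every reference with $\hat K>0$ satisfies
$$
8\pi\Ewy(\Sigma_j,X,T_0)\ge\M(\gamma_j)-C/j .
$$
On the other hand, $8\pi\mwy(\Sigma_j)<\M(\gamma_j)$ by \eqref{eq-upper}. Finally, $\M(\gamma_j)\to\M(\gamma_*)$ by Lemma \ref{lem-M}(ii).
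\end{proof}

\begin{cor}\label{cor-noshadow}
For large $j$, the shadow of $\Sigma_j$ along every $T_0$ has negative Gaussian curvature somewhere.
\end{cor}

\begin{proof}
If some shadow had $\hat K\ge0$, then Lemma \ref{lem-M}(iii), \eqref{eq-own} and Theorem \ref{thm-cone} would give $\sqrt{16\pi|\Sigma_j|}\le C/j$.
\end{proof}

\begin{remark}
The convergence in Theorem \ref{thm-main} cannot be improved to $C^2$. If $u_j\to0$ in $C^2$, then $\int|\vec H|=2\int\sqrt K\to8\pi$, and so $0\le\mwy\le\mly\to0$.
\end{remark}

\begin{remark}
For fixed $j$, the hypotheses of Proposition \ref{prop-small} persist, with comparable constants, under smooth small perturbations of $\Sigma_j$. Thus $\mwy$ is close to its upper bound on an open set of spheres in $\MK$, and these need not lie on a light cone.
\end{remark}

\section{Vacuum deformations}\label{sec-vacuum}

Fix an untrapped sphere $X:\Sigma\to\MK$ which bounds a spacelike ball. Let $\gamma$ be its metric, and fix an outward future null normal $L$ and a small number $\ell>0$. We construct a vacuum sphere from the following data:
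\begin{itemize}
\item an embedding $Y$ close to $X$, with a null normal close to $L$, again denoted by $L$;
\item a small family $\psi_s$, $|s|\le2\ell$, of symmetric $2$-tensors on $\Sigma$, with $\psi_s=0$ for $s\le-\ell$;
\item a small function $f$ on $\Sigma$.
\end{itemize}

Let $\gamma_s^Y$ be the metric of $Y+sL$. We define $\gamma_s$ to be the metric conformal to $\gamma_s^Y+\psi_s$ with area form $R^2dv_\gamma$, where $R$ is determined as follows. If $\chi=\frac12\p_s\gamma_s$, then $|\chi^\circ|^2_{\gamma_s}$ does not depend on $R$. We require $\gamma_s=\gamma_s^Y$ for $s\le-\ell$, and impose the Raychaudhuri equation
\be\label{eq-Ray}
\p_s^2R=-\tfrac12|\chi^\circ|^2R .
\ee
This is a linear ODE at each point of $\Sigma$.

We use the following theorem of Rendall \cite{Re} and Luk \cite{Luk}; see also \cite{CCT}. Smooth characteristic data which satisfy the constraints on two compact null hypersurfaces issuing from a sphere have a unique smooth vacuum development in a future neighborhood of the union of the two hypersurfaces. On the outgoing hypersurface $\cN=[-2\ell,2\ell]\times\Sigma$, we prescribe $\gamma_s$, with affine generator $L=\p_s$. On the ingoing hypersurface issuing from $Y-2\ell L$, we prescribe the Minkowski data.

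Let $u\ge0$ and $s$ be double null coordinates on the development, with $\cN=\{u=0\}$. The part $s\le-\ell$ is a region of $\MK$. For small $\e>0$, the hypersurface $\{u=\e(f-s)\}$ is spacelike. It joins the section $\{s=f\}$ of $\cN$ to a sphere close to $X$ in the flat part. That sphere bounds a spacelike ball in $\MK$, and the corner between the two pieces can be rounded off in $\MK$. The section $\{s=f\}$ is untrapped by continuity. It is therefore a vacuum sphere, which we denote by $\Sigma(Y,\psi_s,f)$.

On the sections $s=\text{const}$, we have $\theta_+=2\p_sR/R$. The vacuum null structure equations (see \cite{KR}) give
\begin{align}
\p_s\alpha+\theta_+\alpha&=\dv\chi-d\theta_+,\label{eq-alpha}\\
\p_s\theta_-+\theta_+\theta_-&=2K+2\dv\alpha-2|\alpha|^2,\label{eq-theta}
\end{align}
where $\p_s$ is the Lie derivative and all operations refer to $\gamma_s$. The full tensor $\chib$ also satisfies a linear transport equation, with coefficients determined by $\gamma_s$ and $\alpha$. The derivatives $D$ in directions tangent to $\cN$ are expressed by $\gamma_s$, $\chi$, $\chib$ and $\alpha$. Hence, if $(Y,L,\psi_s,f)$ depends smoothly on parameters, so do the connection along $\cN$ and the data $(\gamma,\theta_\pm,\alpha)$ of $\Sigma(Y,\psi_s,f)$.

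A smooth family $\Sigma_t$ of this kind which starts at $\Sigma(Y,0,0)$ is called a {\em deformation} of $Y$. A dot denotes the derivative at $t=0$. Fix a smooth function $b$ with $b=0$ on $(-\infty,-1]$ and $b=1$ on $[-\frac12,\infty)$.

\begin{lemma}\label{lem-correct}
The following statements hold for all small $\ell$.
\begin{enumerate}
\item[(i)] If $\psi$ is $\gamma$-traceless, the metric of $\Sigma(X,t\,b(s/\ell)\psi,0)$ has derivative $\psi+\Lambda(\psi)\gamma$ at $t=0$. Here $\Lambda$ is a field of linear forms with $\|\Lambda\|_{C^j}\le C_j\ell$ for all $j$.
\item[(ii)] Let $\Sigma_t$ be a deformation of $X$ with $\dot\gamma=0$. There are $\psi'_t$ and $f'_t$, smooth in $t$, such that after adding $t^2b(s/\ell)\psi'_t$ to $\psi_s$ and $t^2f'_t$ to $f$, the induced metric equals $\gamma$ for all small $|t|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The derivative is $\psi+2\dot R|_{s=0}\,\gamma$. The function $\dot R$ solves the linearization of \eqref{eq-Ray} and vanishes for $s\le-\ell$. The source term at $x$ is linear in $\psi(x)$, and its coefficients and their $x$-derivatives are $O(\ell^{-1})$. Two integrations over an interval of length $\ell$ give the estimate.

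(ii) Add $b(s/\ell)\psi'$ to $\psi_s$ and $f'$ to $f$, where $\psi'$ is $\gamma$-traceless. The metric of a section $\{s=f\}$ at $x$ is $\gamma_{f(x)}(x)$. Hence the new metric at $x$ is a smooth function of $t$, $x$, $\psi'(x)$ and $f'(x)$ alone. Its differential in the last two variables, at $t=0$, $\psi'=0$, $f'=0$, is
$$
(\psi',f')\mapsto\psi'+\Lambda(\psi')\gamma+2f'\chi .
$$
As $\tr\chi>0$, this is an isomorphism onto the symmetric tensors at $x$ when $\ell$ is small. The implicit function theorem gives smooth $\psi'(t,x)$ and $f'(t,x)$ for which the metric is $\gamma$. They vanish to second order at $t=0$ because $\dot\gamma=0$.
\end{proof}

The next lemma is a form of the Brown-York variation formula \cite{BY}. Its proof uses Sparling's identity (see \cite{Sz}).

\begin{lemma}\label{lem-first}
Let $\Sigma_t$ be a deformation of $Y$, with metrics $\gamma(t)$. Let $\tau_t$ be a smooth family of functions with $\tau_0=-\la Y,T_0\ra$, and let $\hg=\gamma(t)+d\tau_t\otimes d\tau_t$. Then at $t=0$
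$$
\frac d{dt}\fH(\Sigma_t,\nabla\tau_t)=\frac12\int_\Sigma P\cdot\p_t\hg\ dv_{\hg},
$$
where $P$ belongs to the shadow of $Y$ along $T_0$.
\end{lemma}

\begin{proof}
On $\Sigma_t$ we use the minimizing frame and the observer $T=Ne_4-\nabla\tau_t$. Note that $T=T_0$ at $t=0$. Fix a constant orthonormal frame of $\MK$ with time vector $T_0$. Choose orthonormal frames $E_0,\dots,E_3$ along $\cN$, smooth in $t$, which agree with this constant frame when $t=0$ and when $s\le-\ell$, and which satisfy $E_0=T$ on $\Sigma_t$. Let $\vartheta^a$ be the dual coframe and $\omega_{ab}=\la DE_b,E_a\ra$. As forms on $\cN$, $\omega_{ab}=O(t)$.

With $i,j,k\in\{1,2,3\}$, let $\Xi=\frac12\e_{ijk}\vartheta^i\wedge\omega_{jk}$. By the structure equations, $d\Xi$ equals $-\frac12\e_{ijk}\vartheta^i\wedge\Omega_{jk}$ plus terms quadratic in $\omega$, where $\Omega$ is the curvature form. The $3$-form $\e_{ijk}\vartheta^i\wedge\Omega_{jk}$ is a multiple of the dual of the Einstein tensor contracted with $E_0$, so it vanishes. Stokes' theorem on $\cN$ gives
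\be\label{eq-Sparling}
\int_{\Sigma_t}\Xi=O(t^2).
\ee

On $\Sigma_t$, the form $\vartheta=(\vartheta^1,\vartheta^2,\vartheta^3)$ has metric $\hg$ and unit normal $n=\vartheta(e_3)$. The projection of a tangent vector $V$ to $T^\perp$ is $V-d\tau(V)T$. Consider
$$
B(U,V)=\la D_Ue_3,V-d\tau(V)T\ra .
$$
With $\II=\la De_3,\cdot\ra$, we have $B=\II-\big(N\alpha-\II(\nabla\tau,\cdot)\big)\otimes d\tau$. Since $\hg^{-1}=\gamma^{-1}-N^{-2}\nabla\tau\otimes\nabla\tau$ and $dv_{\hg}=N\,dv_\gamma$, it follows that
$$
\tr_{\hg}B\ dv_{\hg}=\big(Nh-\alpha(\nabla\tau)\big)\,dv_\gamma .
$$
On the other hand, $B=(dn^i+\omega_{ij}n^j)\otimes\vartheta^i$. At a given point, rotate the frame by a constant rotation so that $n=(0,0,1)$. The term containing $\omega$ then contributes $\omega_{13}\wedge\vartheta^2+\vartheta^1\wedge\omega_{23}=\Xi$ to $\tr_{\hg}B\,dv_{\hg}$. Therefore
$$
\fH(\Sigma_t,\nabla\tau_t)=\mathcal I(\vartheta)+\int_{\Sigma_t}\Xi .
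$$
At $t=0$, $\vartheta$ is the differential of the shadow. The result follows from \eqref{eq-Sparling} and Lemma \ref{lem-I}.
\end{proof}

\section{References with non-convex shadows}\label{sec-nonconvex}

To prove Theorem \ref{thm-nonconvex}, we corrugate $X$ at a high frequency $\lambda$, and then restore its metric by a layer of shear of thickness
$$
\ell=\lambda^{-3/2}.
$$
We write $F=O_*(\lambda^m)$ if $\|F\|_{C^j(\Sigma)}\le C_j\lambda^{m+j}$ for all $j\ge0$.

\begin{proof}[Proof of Theorem \ref{thm-nonconvex}]
Let $\tau=-\la X,T_0\ra$. We use the minimizing frame of $\nabla\tau$, and take $L=e_4+e_3$ in Section \ref{sec-vacuum}. Let $\II'=\la De_4,\cdot\ra$. By assumption, $P$ has a negative eigenvalue somewhere. Choose a function $\xi$ with $P(d\xi,d\xi)<0$ on an open set, and a function $A\not\equiv0$ with compact support in that set.

\smallskip
{\em Step 1. The corrugation.} Let $W=\phi e_3+\zeta e_4+Z$, where
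$$
Z=-\frac{\sin\lambda\xi}{\lambda^2}\,\frac{Ah}{|\nabla\xi|^2}\nabla\xi,\qquad
\zeta=\frac{\sin\lambda\xi}{\lambda^2}\,\frac{A\,(2\II-h\gamma)(\nabla\xi,\nabla\tau)}{N|\nabla\xi|^2}.
$$
The variations of $\gamma$ and $\tau$ along $W$ are
$$
k=2\phi\,\II+2\zeta\,\II'+\mathcal L_Z\gamma,\qquad z=N\zeta+Z(\tau).
$$
We determine $\phi$ by the condition
\be\label{eq-k}
k=k^\circ+\Lambda(k^\circ)\gamma,
\ee
that is, $h\phi+p\zeta+\dv Z=\Lambda(k^\circ)$. This is a pointwise linear equation in which $\phi$ has the coefficient $h+O(\ell)>0$. By Lemma \ref{lem-correct}(i),
\be\label{eq-phi}
\phi=\lambda^{-1}A\cos\lambda\xi+O_*(\lambda^{-2}),\qquad k=O_*(\lambda^{-1}),\qquad z=O_*(\lambda^{-2}).
\ee

The function $\zeta$ is chosen so that $\Delta\tau$ varies slowly. Indeed, the part $Z$ of $W$ contributes $Z(\Delta\tau)=O(\lambda^{-2})$. Hence the variation of $\Delta\tau$ in the direction $(k,z)$ is
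\be\label{eq-Lap}
N\Delta\zeta-(2\II-h\gamma)(\nabla\phi,\nabla\tau)+O(\lambda^{-1})=O(\lambda^{-1}).
\ee

\smallskip
{\em Step 2. A two-parameter family.} Define
$$
\Sigma_{t_1,t_2}=\Sigma\big(X+t_1W,\,-t_2\,b(s/\ell)k^\circ,\,0\big),\qquad\tau_{t_1,t_2}=\tau+(t_1-t_2)z,
$$
and let $\hg_{t_1,t_2}$ be the corresponding metric $\hg$. By \eqref{eq-k} and Lemma \ref{lem-correct}(i), the two partial derivatives of the induced metric at the origin are $k$ and $-k$. So at the origin
$$
\hat k:=\p_1\hg=-\p_2\hg .
$$
Note that $\tau_{t_1,0}$ is the time function of $X+t_1W$. Let $\mathbf P_{t_1}$ be the tensor density $P\,dv_{\hg}$ of the shadow of $X+t_1W$, and put
$$
G(t_1,t_2)=\fH(\Sigma_{t_1,t_2},\nabla\tau_{t_1,t_2})-\frac12\int_\Sigma\mathbf P_0\cdot\hg_{t_1,t_2}.
$$
By Lemma \ref{lem-first},
$$
\p_iG(t_1,0)=\frac12\int_\Sigma(\mathbf P_{t_1}-\mathbf P_0)\cdot\p_i\hg\,(t_1,0),\qquad i=1,2 .
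$$
Differentiating in $t_1$, we obtain $\p_1^2G=-\p_1\p_2G=\frac12\int_\Sigma\dot{\mathbf P}\cdot\hat k$ at the origin. Hence
\be\label{eq-G2}
\frac{d^2}{dt^2}\Big|_{t=0}G(t,t)=-\frac12\int_\Sigma\dot{\mathbf P}\cdot\hat k+\p_2^2G(0,0).
\ee

\smallskip
{\em Step 3. The main term.} The shadow moves with velocity $\phi e_3+\hat Z$, where $\hat Z=O_*(\lambda^{-2})$ is tangent to the shadow. Thus $\hat k=2\phi\,\II+\mathcal L_{\hat Z}\hg=O(\lambda^{-1})$, and the variation of $\II$ is $-\hat\nabla^2\phi+O(\lambda^{-1})$. It follows that
$$
\dot{\mathbf P}=\big(\hat\nabla^2\phi-(\hat\Delta\phi)\hg\big)\,dv_{\hg}+O(\lambda^{-1}).
$$
The tensor in parentheses has divergence $\hat K\,d\phi=O(1)$. So its integral against $\mathcal L_{\hat Z}\hg$ is $O(\lambda^{-2})$. Its inner product with $\II$ is $-P\cdot\hat\nabla^2\phi$. Since $P$ is divergence free, \eqref{eq-phi} gives
\be\label{eq-main-term}
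\begin{split}
\int_\Sigma\dot{\mathbf P}\cdot\hat k&=2\int_\Sigma P(d\phi,d\phi)\,dv_{\hg}+O(\lambda^{-2})\\
&\longrightarrow\int_\Sigma A^2P(d\xi,d\xi)\,dv_{\hg}<0\qquad\text{as }\lambda\to\infty.
\end{split}
\ee

\smallskip
{\em Step 4. The contribution of the shear.} In this step $t_1=0$, dots denote $t_2$-derivatives at $0$, and the data refer to the frame with $L=\p_s$. Let $Q=Np-\Delta\tau$, which vanishes at $t_2=0$. The minimum over $w$ of the integrand in \eqref{eq-H} is
$$
Nh-\alpha(\nabla\tau)-\frac{Q^2}{2Nh}+O(t_2^3).
$$
Therefore
\be\label{eq-G22}
\p_2^2G(0,0)=\p_2^2\int_\Sigma\big(Nh-\alpha(\nabla\tau)\big)dv_\gamma-\int_\Sigma\frac{\dot Q^2}{Nh}\,dv_\gamma-\frac12\int_\Sigma\mathbf P_0\cdot\p_2^2\hg .
\ee
By \eqref{eq-phi} and Lemma \ref{lem-app} in the Appendix, we have $\ddot\tau=0$ and
$$
\dot\gamma,\ \ddot\gamma,\ d\dot\tau,\ \ddot\alpha=O(\lambda^{-1}),\qquad\dot\theta_\pm,\ \ddot\theta_\pm=O(\lambda^{-1/2}),\qquad\dot\alpha=O(1).
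$$
The first integrand in \eqref{eq-G22} is linear in $(h,\alpha)$, with coefficients that are smooth functions of $(\gamma,d\tau)$. So $\dot\alpha$ occurs only multiplied by $\dot\gamma$ or $d\dot\tau$, and the first term is $O(\lambda^{-1/2})$. The third term is $O(\lambda^{-1})$. Since $(\dot\gamma,\dot\tau)=-(k,z)$, \eqref{eq-Lap} gives $\dot Q=O(\lambda^{-1/2})$. We conclude that $\p_2^2G(0,0)=O(\lambda^{-1/2})$.

\smallskip
{\em Step 5. Conclusion.} By \eqref{eq-G2}, \eqref{eq-main-term} and Step 4, we can fix $\lambda$ so large that
$$
G(t,t)=G(0,0)+ct^2+O(t^3)\quad\text{with }c>0.
$$
The deformation $\Sigma_{t,t}$ has $\dot\gamma=0$, and $\tau_{t,t}=\tau$. Let $\Sigma'_t$ be the corrected deformation given by Lemma \ref{lem-correct}(ii). If the factor $t^2$ in the correction is replaced by an independent parameter $t'$, the expression defining $G$ becomes a smooth function of $(t,t')$. Its differential vanishes at the origin by Lemma \ref{lem-first}. So the correction changes $G$ only by $O(t^3)$. Along $\Sigma'_t$ the metric $\hg$ is constant, and hence
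\be\label{eq-gain}
\fH(\Sigma_t',\nabla\tau)=\fH(X(\Sigma),\nabla\tau)+ct^2+O(t^3).
\ee
By \eqref{eq-own}, $\Ewy(\Sigma'_t,X,T_0)<0$ for small $t\ne0$.
\end{proof}

\begin{cor}
Enlarge the class of admissible references by adding any collection of references whose images are untrapped and bound spacelike balls. Then either some vacuum sphere has negative mass, or the mass of $\Sigma_j$ is at least $\sqrt{|\Sigma_j|/4\pi}-C/j$ for all large $j$.
\end{cor}

\begin{proof}
If no vacuum sphere has negative mass, then all references in the class have $\hat K\ge0$, by Theorem \ref{thm-nonconvex}. Now apply Theorem \ref{thm-cone} and Lemma \ref{lem-M}(iii).
\end{proof}

\section{Arbitrary reference terms}\label{sec-nogo}

We say that $\Sigma$ is a {\em ground state} for $\beta$ if $\fH(\Sigma',\beta)\le\fH(\Sigma,\beta)$ for all vacuum spheres $\Sigma'$ with the same induced metric.

\begin{prop}\label{prop-ground}
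Suppose $\Sigma=\Sigma[u]$ has $K>0$ and is a ground state for $\beta$. Then the observer $T$ of $\beta$ is a constant vector.
\end{prop}

\begin{proof}
We use the frame $L=X$ of Lemma \ref{lem-cone}, and write
$$
T=\mu L+\nu\Lb-\beta,\qquad\mu,\nu>0 .
$$
Here $\mu=\frac N2e^w$ and $\nu=\frac N2e^{-w}$, where $w$ is the minimizer in \eqref{eq-H}. By Lemma \ref{lem-correct}(ii), a deformation of $X$ with $\dot\gamma=0$ can be made isometric without changing it to first order. So the first variation of \eqref{eq-H} vanishes along every such deformation:
\be\label{eq-crit}
\int_\Sigma\left[\mu\dot\theta_++\nu\dot\theta_--\dot\alpha(\beta)\right]dv_\gamma=0 .
\ee

\smallskip
{\em Step 1. The field $\beta'=\beta-2\nabla\nu$ is conformal Killing.} Put $r=1+s$, so that $\gamma_s^X=r^2\gamma$. Let $\psi$ be traceless, and let $\eta\ge0$, $\eta\not\equiv0$, be supported in $(1-\ell,1)$. Consider $\Sigma(X,t\,r^2\eta(r)\psi,0)$. Here $|\chi^\circ|^2=O(t^2)$, so $\dot R=0$. Thus $\dot\theta_+=0$ and $\dot\gamma_s=r^2\eta\psi$, which vanishes at $s=0$. With $\dv$ referring to $\gamma$, the linearizations of \eqref{eq-alpha} and \eqref{eq-theta} are
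$$
\p_r(r^2\dot\alpha)=\tfrac12r^2\eta'\dv\psi,\qquad\p_r(r^2\dot\theta_-)=\eta\dv\dv\psi+2\dv\dot\alpha .
$$
Their solution is
$$
\dot\alpha=c(r)\dv\psi,\qquad\dot\theta_-=r^{-1}(\eta-2c)\dv\dv\psi,
$$
where $(r^2c)'=\frac12r^2\eta'$ and $c(1-\ell)=0$. In particular $c(1)=-\int r\eta\,dr\ne0$. So \eqref{eq-crit} becomes $\int_\Sigma(\dv\psi)(\beta')\,dv_\gamma=0$. As $\psi$ is an arbitrary traceless tensor, $\beta'$ is conformal Killing.

\smallskip
{\em Step 2. The function $\nu$ is linear.} Define
$$
\cD g=\left(\nabla^2g-\tfrac12g\chib\right)^\circ .
$$
A $2$-sphere carries no nonzero traceless divergence free symmetric tensor. Hence $Z\mapsto(\mathcal L_Z\gamma)^\circ$ is onto, and there are a vector field $Z$ and a function $\varphi$ with
$$
2\nu\chib+2\varphi\gamma+\mathcal L_Z\gamma=0 .
$$
Let $W=\nu\Lb+\varphi L+Z$. The surfaces $X+tW$ in $\MK$ form a deformation with $\dot\gamma=0$. We normalize their null normals $L$ by $\theta_+=2$, so that $\dot\chi$ is traceless. Differentiating $\la L,dX\ra=0$ and $\la L,L\ra=0$ shows that $\dot L=2\nabla\nu+Z$ modulo $L$. Differentiating $\chi=\la dL,dX\ra$ then gives
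$$
\dot\chi=\left(2\nabla^2\nu+\nu\chib+\mathcal L_Z\gamma\right)^\circ=2\cD\nu .
$$
By \eqref{eq-GC}, $\dot\theta_-=-\la\dot\chi,\chib\ra$ and $\dot\alpha=\dv\dot\chi$. Using Step 1, we find that \eqref{eq-crit} reads
$$
0=\int_\Sigma\la\dot\chi,\nabla\beta-\nu\chib\ra\,dv_\gamma=4\int_\Sigma|\cD\nu|^2\,dv_\gamma .
$$

The Gauss formula $\nabla^2X=\frac12\chib\,X+\frac12\gamma\,\Lb$ shows that $\cD$ annihilates the components of $X$, and in particular $e^u$. It follows that $\cD(e^ug)=e^u(\nabla_0^2g)^\circ$ for all $g$. Hence $e^{-u}\nu$ is the restriction to $\mS^2$ of an affine function. In other words, there is a constant vector $T_0$ with
$$
\tau:=-\la X,T_0\ra=2\nu>0 .
$$

\smallskip
{\em Step 3. $T=T_0$.} By Step 2, $T-T_0=\mu'L-\beta'$ for some function $\mu'$. Since $\dv_\Sigma(T-T_0)=0$, we have $2\mu'=\dv\beta'$. The equation $\la T,T\ra=-1$ becomes
\be\label{eq-unit}
|\beta'|^2+2\beta'(\tau)-\tau\dv\beta'=c_0,
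\ee
where $c_0=-1-\la T_0,T_0\ra$ is a constant. The left side equals $|\beta'|^2-\tau^3\dv(\tau^{-2}\beta')$, so
$$
c_0\int_\Sigma\tau^{-3}\,dv_\gamma=\int_\Sigma\tau^{-3}|\beta'|^2\,dv_\gamma .
$$
Suppose $\beta'\not\equiv0$. Then $c_0>0$, and \eqref{eq-unit} shows that $\dv\beta'<0$ at every zero of $\beta'$. But in a suitable conformal coordinate $y$ on the Riemann sphere, $\beta'$ corresponds to $\p_y$ or to $ay\p_y$ with $a\in\mathbb C\setminus\{0\}$. In the first case, the divergence vanishes at the zero $y=\infty$. In the second, its values at the two zeros add up to $0$. This is a contradiction. Hence $\beta'=0$, $\mu'=0$ and $T=T_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-nogo}]
Suppose $\Sigma_j$ is a ground state for $\beta$. By Proposition \ref{prop-ground}, $\beta=\nabla\tau$, where $\tau$ is the time function of $\Sigma_j$ with respect to a constant future timelike unit vector $T_0$. By Corollary \ref{cor-noshadow}, the shadow along $T_0$ has negative curvature somewhere. Then \eqref{eq-gain} shows that $\Sigma_j$ is not a ground state for $\beta$. This contradiction proves the first assertion. The second follows because, by \eqref{eq-HJ}, $E_{\mathcal R}(\Sigma_j,\beta)>E_{\mathcal R}(\Sigma',\beta)\ge0$.
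\end{proof}

\section{Appendix}

\begin{lemma}\label{lem-app}
Let $\ell=\lambda^{-3/2}$ and $\psi=O_*(\lambda^{-1})$. In Section \ref{sec-vacuum}, take $Y=X$ and $\psi_s=t\,b(s/\ell)\psi$. Then, uniformly for $-\ell\le s\le0$, the $t$-derivatives at $t=0$ satisfy
\begin{align*}
\dot\gamma_s&=O_*(\lambda^{-1}),&\dot\theta_+&=O_*(\lambda^{-1}),&\dot\alpha&=O_*(1),&\dot\theta_-&=O_*(\lambda^{-1/2}),\\
\ddot\gamma_s&=O_*(\lambda^{-2}),&\ddot\theta_+&=O_*(\lambda^{-1/2}),&\ddot\alpha&=O_*(\lambda^{-1}),&\ddot\theta_-&=O_*(\lambda^{-3/2}).
\end{align*}
\end{lemma}

\begin{proof}
All quantities at $t=0$ are bounded in every $C^j$, independently of $\lambda$. All $t$-derivatives vanish for $s\le-\ell$. So each integration of a differentiated transport equation gains a factor $\ell=\lambda^{-3/2}$.

Write $\gamma_s=R^2\Gamma$, where $\Gamma$ is the metric conformal to $\gamma_s^X+\psi_s$ with area form $dv_\gamma$. Then
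$$
\dot\Gamma=O_*(\lambda^{-1}),\quad\ddot\Gamma=O_*(\lambda^{-2}),\quad\p_s\dot\Gamma=O_*(\lambda^{1/2}),\quad\p_s\ddot\Gamma=O_*(\lambda^{-1/2}).
$$
The first and second $t$-derivatives of $|\chi^\circ|^2=\frac14|\p_s\Gamma|_\Gamma^2$ are therefore $O_*(\lambda^{1/2})$ and $O_*(\lambda)$. By \eqref{eq-Ray},
$$
\p_s\dot R=O_*(\lambda^{-1}),\quad\dot R=O_*(\lambda^{-5/2}),\quad\p_s\ddot R=O_*(\lambda^{-1/2}),\quad\ddot R=O_*(\lambda^{-2}).
$$
This gives the estimates for $\gamma_s$ and $\theta_+$. It also gives $\dot\chi=O_*(\lambda^{1/2})$ and $\ddot\chi=O_*(\lambda^{-1/2})$.

If \eqref{eq-alpha} is differentiated once or twice in $t$, the source terms are $O_*(\lambda^{3/2})$ and $O_*(\lambda^{1/2})$ respectively. This gives the estimates for $\alpha$. The corresponding source terms for \eqref{eq-theta} are then $O_*(\lambda)$ and $O_*(1)$, which gives the estimates for $\theta_-$.
\end{proof}

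\end{document}
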